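# A short proof of the Strung–Winter theorem on tracial approximation by interval algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strung and Winter proved that certain simple, locally recursive subhomogeneous C\*-algebras with finitely many extreme traces become tracially approximately interval algebras after tensoring with the universal UHF algebra $Q$. We give a short direct proof. Beyond textbook material, it uses only strict comparison in $A\otimes Q$. A separate final section uses the same construction to remove two of the hypotheses.

## 1. Introduction

An *interval algebra* is a finite direct sum of algebras $M_r$ and $C([0,1],M_r)$. A simple unital C\*-algebra $D$ is *TAI* [L] if, for every finite $\mathcal F\subset D$, every $\varepsilon>0$ and every nonzero $a\in D_+$, there is an interval algebra $C\subset D$ with unit $p$ such that

* $\|pb-bp\|<\varepsilon$ and $\operatorname{dist}(pbp,C)<\varepsilon$ for $b\in\mathcal F$;
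* $1-p$ is equivalent to a projection in $\overline{aDa}$.

A *recursive subhomogeneous* (RSH) algebra [P] is the last term $B$ of a finite sequence
$$B_0=0,\qquad B_l=\{(b,f)\in B_{l-1}\oplus C(X_l,M_{r_l}) : f|_{\Omega_l}=\phi_l(b)\}.$$
Here $X_l$ is compact metrizable, $\Omega_l\subset X_l$ is closed, $\Omega_1=\emptyset$, and $\phi_l:B_{l-1}\to C(\Omega_l,M_{r_l})$ is a unital \*-homomorphism. We say that *projections lift* if every projection in $M_q(B_{l-1})$ lifts to a projection in $M_q(B_l)$, for all $q$ and $l$. A C\*-algebra is *locally RSH* if each finite subset is approximated arbitrarily well by elements of an RSH subalgebra.

**Theorem A** (Strung–Winter [SW, Theorem 9.1]). *Let $A$ be a separable simple unital locally RSH algebra, and suppose that the approximating subalgebras can be chosen so that projections lift. Suppose that $A$ has exactly $n\ge1$ extreme tracial states, all inducing the same state on $K_0(A)$. Then $A\otimes Q$ is TAI.*

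In [SW] the decompositions are also required to be "$(\mathcal F,\eta)$-connected", with $X_l\ne\Omega_l$. We do not need these conditions.

### Previous proofs

The proof in [SW] develops a calculus of weighted order zero maps ("excisors") and of "bridges" between them. It produces an interval algebra of trace at least $1/(2(n+2))$, and then enlarges it by an iteration based on semiprojectivity.

The later approaches known to me are more general and use more machinery. They start from Winter's embedding criterion [W, Theorem 2.2]. That criterion requires finite nuclear dimension, supplied here by [ENST], and its proof again uses the iteration from [SW].

* Elliott and Niu [EN] combine the criterion with stable uniqueness and Robert's classification of homomorphisms [Rob]. They obtain a short proof that $A\otimes Q$ is TAI when $A$ satisfies the UCT, $A\otimes Q$ has finite decomposition rank and $K_0(A)\otimes\mathbb Q\cong\mathbb Q$.
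* Elliott, Gong, Lin and Niu [EGLN] treat all simple separable unital locally subhomogeneous algebras, with Elliott–Thomsen algebras in place of interval algebras.

Theorem A can also be deduced from the classification theorem [GLN, CGSTW], by comparison with a TAI model.

### What is new

The contribution of this paper is the proof in Sections 2 and 3. It keeps the plan of [SW]: join the traces by a discrete path of representations, then use strict comparison to place an interval algebra along the path. Three changes shorten it.

1. Representations are recorded by vectors in one lattice $\mathbb Z^m$, and the path is made of straight segments. This replaces the bridge calculus and the connected decompositions.
2. The excisors are replaced by one row vector satisfying two approximate relations. An approximate unit suffices to construct it.
3. This one row serves the whole path, and Kaplansky's density theorem supplies the parameter of the interval. The interval algebra then has trace greater than $1-\varepsilon$, so no iteration is needed.

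The proof uses no order zero maps, semiprojectivity, stable rank one, nuclear dimension, $KK$-theory or classification results.

Section 4, which is not needed for Theorem A, adds two published tools and proves the following.

**Theorem B.** *Let $A$ be a separable simple unital locally RSH algebra whose tracial states all induce the same state on $K_0(A)$. Then $A\otimes Q$ is TAI.*

Theorem B also follows from classification, so here too only the proof is new.

## 2. Preliminaries

Put $D=A\otimes Q$. We identify $A$ with $A\otimes1$, and the tracial state space $T(A)$ with $T(D)$. Traces are extended to matrices without normalisation, and $d_\tau(a)=\lim_k\tau(a^{1/k})$. We write $\mathbb N=\{0,1,2,\dots\}$ and $\mathbf 1=(1,\dots,1)$. Inequalities between vectors, including strict ones, hold in every coordinate.

**Strict comparison.** The algebra $A$ is nuclear, since it is locally approximated by nuclear subalgebras. Rørdam's theorem [R, Theorem 5.2], together with [BH] and [H], therefore gives:

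**(SC)** *If $a\in M_q(D)_+$ and $b\in D_+$ satisfy $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(A)$, then $a$ is a norm limit of elements $y^*by$ with $y\in M_{1,q}(D)$.*

**RSH algebras.** Let $B$ be as in Section 1. Put $X=\bigsqcup_l X_l$ and $Y=\bigsqcup_l(X_l\setminus\Omega_l)$, and regard elements of $B$ as matrix-valued functions on $X$. The following standard facts come by induction from the exact sequences
$$0\to C_0(X_l\setminus\Omega_l,M_{r_l})\to B_l\to B_{l-1}\to0.$$

* **(R1)** The evaluations $\mathrm{ev}_y$, $y\in Y$, list the irreducible representations of $B$ up to equivalence, without repetition.
* **(R2)** Each tracial state on $B$ has the form $\tau(b)=\int_Y\operatorname{Tr}b(y)\,d\mu_\tau(y)$ for a finite Radon measure $\mu_\tau$ on $Y$.
* **(R3)** For compact $K\subset Y$, the restriction map $B\to\bigoplus_lC(K\cap X_l,M_{r_l})$ is onto.

**Reduction.** Let $B\subset A$ be an RSH subalgebra containing $1_A$; for Theorem A, assume that projections lift. Fix a finite set $\mathcal F\subset B$ of self-adjoint contractions and a rational $\varepsilon\in(0,1/6)$. It suffices to prove:

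**(∗)** *There is an interval algebra $C\subset D$ with unit $p$ such that $\tau(p)>1-\varepsilon$ for all $\tau\in T(A)$, and for each $b\in\mathcal F$ there is a self-adjoint $b'\in C$ with $\|bp-b'\|\le20\varepsilon$.*

Indeed, taking adjoints gives $\|pb-bp\|\le40\varepsilon$, and also $\|pbp-b'\|\le20\varepsilon$. If $a\in D$ is a nonzero positive contraction and $\varepsilon<\min_\tau\tau(a)$, then (SC) shows that $1-p$ is equivalent to a projection in $\overline{aDa}$.

To reach arbitrary finite subsets of $D$, approximate them inside some $B\otimes M_q$, where $Q\cong M_q\otimes Q$. A subalgebra that approximates $1_A$ to within less than $1$ contains $1_A$, so we may assume $1_A\in B$. The pair $B\otimes M_q\subset A\otimes M_q$ inherits the hypotheses. Apply (∗) to this pair and to the rescaled real and imaginary parts of the approximants.

## 3. Proof of Theorem A

All representations of $B$ below are unital and finite dimensional. Call two representations $\rho,\rho'$ of the same dimension *$\delta$-close* if some unitary $u$ satisfies $\|\rho(b)-u\rho'(b)u^*\|\le\delta$ for all $b\in\mathcal F$.

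### 3.1. A lattice of representations

Partition $Y$ into nonempty $\sigma$-compact sets $Y_1,\dots,Y_m$, each inside one $X_l$, so that
$$\|b(y)-b(y')\|<\varepsilon\qquad(b\in\mathcal F,\ y,y'\in Y_k).$$
To do this, make a fine finite open cover of each $X_l$ disjoint and intersect it with $Y$.

Let $\pi_k$ be evaluation at a chosen point of $Y_k$, and let $N_k=\dim\pi_k$. For $x\in\mathbb R^m$ put $\dim x=\sum_kN_kx_k$. For $x\in\mathbb N^m$ put $\pi_x=\bigoplus_k\pi_k^{\oplus x_k}$.

Write $x\sim y$ if $\pi_x$ and $\pi_y$ are $3\varepsilon$-close. This relation is reflexive, symmetric and compatible with addition, though it need not be transitive. Hence
$$H=\{x-y:x\sim y\}$$
is a subgroup of $\mathbb Z^m$. Let $L\subset\mathbb R^m$ be its real span. The function $\dim$ vanishes on $L$.

For a representation $\rho$, let $t(\rho)\in\mathbb N^m$ count its irreducible summands in each $Y_k$, with multiplicity. Then $\rho$ is $\varepsilon$-close to $\pi_{t(\rho)}$. Consequently
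$$\rho\text{ and }\rho'\text{ are }\varepsilon\text{-close}\quad\Longrightarrow\quad t(\rho)-t(\rho')\in H.\tag{1}$$

For $\tau\in T(A)$, apply (R2) to $\tau|_B$ and put $w(\tau)=(\mu_\tau(Y_k))_k$. Then $w(\tau)\ge0$ and $\dim w(\tau)=1$.

The next two lemmas use the duality and small-step ideas of [SW, Propositions 7.1 and 7.2].

**Lemma 1.** *For all $\tau,\tau'\in T(A)$ we have $w(\tau)-w(\tau')\in L$.*

*Proof.* The space $L^\perp$ is spanned by integer vectors and contains the strictly positive vector $(N_k)_k$. So it is spanned by vectors $\lambda\in L^\perp\cap\mathbb N^m$. Fix such a $\lambda$. We show that $\lambda\cdot w(\tau)$ is independent of $\tau$.

By (1), the function $\Lambda(x)=\lambda\cdot t(\mathrm{ev}_x)$ is locally constant on $X$. With $q=1+\max_k\lambda_k$, we have $0\le\Lambda\le qr_l$ on $X_l$. Starting from $p_0=0$, we construct projections $p_l\in M_q(B_l)$ of rank $\Lambda(x)$ at each $x\in X_1\sqcup\dots\sqcup X_l$.

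Lift $p_{l-1}$ to a projection $(p_{l-1},p')\in M_q(B_l)$. For $x\in\Omega_l$, the representation $\mathrm{ev}_x$ is a direct sum of evaluations at earlier stages, so $\operatorname{rank}p'(x)=\Lambda(x)$ by additivity. The clopen set where $\operatorname{rank}p'\ne\Lambda$ therefore misses $\Omega_l$. On this set, replace $p'(x)$ by the standard diagonal projection of rank $\Lambda(x)$. This defines $p_l$.

By (R2), the final projection has trace $\int_Y\Lambda\,d\mu_\tau=\lambda\cdot w(\tau)$. All traces agree on $K_0(A)$, so this number is independent of $\tau$. ∎

A *path* is a sequence $x_0\sim x_1\sim\dots\sim x_J$ of strictly positive vectors in $\mathbb N^m$. All its terms have the same dimension.

**Lemma 2.** *Let $u_1,\dots,u_n\in\mathbb R^m$ be strictly positive, with differences in $L$. There are a path $x_0,\dots,x_J$, an integer $M\ge1$ and indices $j_1,\dots,j_n$ such that each $x_{j_i}/M$ is as close to $u_i$ as we wish.*

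*Proof.* Since $\mathbb QH$ is dense in $L$, a small perturbation makes the $u_i$ rational, with differences in $\mathbb QH$. Choose an integer $M_1\ge1$ such that $M_1u_i\in\mathbb N^m$ and
$$M_1(u_{i+1}-u_i)=y_i'-y_i\quad\text{with }y_i\sim y_i'.$$
Let the integer $M_2\ge1$ bound all coordinates of all the $y_i$, and put $M=M_1M_2$.

Go from $Mu_i$ to $Mu_{i+1}$ in $M_2$ equal steps. Each point $x$ visited is an integer vector with coordinates at least $M_2$, so $x-y_i\in\mathbb N^m$. Hence
$$x=(x-y_i)+y_i\ \sim\ (x-y_i)+y_i',$$
and the right side is the next point. Concatenate these segments. ∎

### 3.2. Frames

Put $\pi=\pi_1\oplus\dots\oplus\pi_m$. A *frame* consists of a row $v\in M_{1,\dim\pi}(A)$ with $\|v\|\le1$ and a diagonal matrix $h=\bigoplus_k1_{N_k}\otimes h_k$, where the $h_k\in A$ are positive contractions, such that
$$\|v^*v-h\|\le\varepsilon,\qquad\|bv-v\pi(b)\|\le\varepsilon\quad(b\in\mathcal F).\tag{2}$$
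Here $\pi(b)$ is a scalar matrix. The *capacity* of the frame is the continuous affine map
$$c:T(A)\to\mathbb R^m,\qquad c_k(\tau)=\tau\big((2h_k-1)_+\big).$$
It measures the room available for copies of each $\pi_k$. Frames are a variant of the excisors of [SW] and of the excision of pure states in [AAP].

**Lemma 3.** *Given nonempty compact sets $K_k\subset Y_k$, there is a frame with $c_k(\tau)\ge\mu_\tau(K_k)$ and $c_k(\tau)>0$ for all $k$ and $\tau$. Moreover, $\|v^*v-h\|$ can be made arbitrarily small.*

*Proof.* By (R3), restriction $b\mapsto\bar b$ maps $B$ onto $\bigoplus_kC(K_k,M_{N_k})$. Let $e^k_{ij}$ be the constant matrix units of the $k$th summand. Put $\bar h_k=e^k_{11}$, and let $\bar v$ be the row with entries $e^k_{i1}$, for $k\le m$ and $i\le N_k$. Then
$$\bar v^*\bar v=\bar h,\qquad \bar v\pi(b)=b_0\bar v,$$
where $b_0$ is the function equal to $\pi_k(b)$ on $K_k$. In particular, $\|\bar b\bar v-\bar v\pi(b)\|\le\|\bar b-b_0\|<\varepsilon$ for $b\in\mathcal F$.

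Lift $\bar v$ to a contractive row $v$ over $B$, and lift each $\bar h_k$ to a positive contraction $h_k\in B$. Let $u$ run through an approximate unit of the kernel. Replace each entry $v_i$ by $v_i(1-u)$, and each $h_k$ by $(1-u)h_k(1-u)$. This multiplies $bv-v\pi(b)$ on the right by $1-u$, and multiplies $v^*v-h$ on both sides by $1-u$. The norms of these errors therefore converge to their quotient norms, and (2) eventually holds.

We still have $h_k(y)=e_{11}$ for $y\in K_k$. By (R2), $c_k(\tau)\ge\mu_\tau(K_k)$. Also $(2h_k-1)_+\neq0$, and traces on the simple algebra $A$ are faithful, so $c_k(\tau)>0$. ∎

### 3.3. From a path to an interval algebra

**Lemma 4.** *Let $(v,h)$ be a frame with capacity $c$, let $x_0,\dots,x_J$ be a path of dimension $N$, and let $M\ge1$ be an integer. Let $s\in A$ satisfy $0\le s\le J$. Write $\nu_j(\tau)$ for the mass of $(j-\frac34,j+\frac34)$ in the spectral measure of $s$ with respect to $\tau$. Suppose that*
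$$\frac1M\sum_j\nu_j(\tau)\,x_j<c(\tau)\qquad(\tau\in T(A)).\tag{3}$$
*If $N/M>1-\varepsilon$, then (∗) holds.*

*Proof.* **The interval.** Choose a projection $e\in Q$ of trace $1/M$. Choose a self-adjoint $s_1\in eQe$ with spectrum $[0,\frac1{12}]$; one exists because $eQe\cong Q$ contains a unital copy of the continuous functions on the Cantor set. In $A\otimes eQe$, the element
$$s'=s\otimes e+1\otimes s_1$$
has spectrum $S=\operatorname{sp}(s)+[0,\frac1{12}]$, which is a finite union of closed intervals. Functional calculus identifies the interval algebra $C(S,M_N)$ with a subalgebra of $M_N(D)$ whose unit is $E=1_N\otimes e$.

Choose continuous functions $f_0,\dots,f_J:S\to[0,1]$ with
$$\sum_jf_j^3=1,\qquad f_j(r)=0\ \text{ if }|r-j|\ge\tfrac23.$$
At each point at most two of them are nonzero, and their indices are consecutive. Put $a_j=f_j(s')$. Since $\frac23+\frac1{12}=\frac34$,
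$$d_\tau(a_j)\le\nu_j(\tau)/M.\tag{4}$$

Successively choose representations $\rho_j:B\to M_N$, unitarily equivalent to $\pi_{x_j}$, with $\|\rho_j(b)-\rho_{j+1}(b)\|\le3\varepsilon$ for $b\in\mathcal F$. Define
$$\rho=\bigoplus_j\rho_j,\qquad a=\bigoplus_j1_N\otimes a_j,\qquad\Phi(b)=\sum_j\rho_j(b)\otimes a_j^3\in C(S,M_N).$$
Let $G$ be the block column with entries $1_N\otimes a_j$. For $b\in\mathcal F$, the element $\Phi(b)$ is a self-adjoint contraction, and it is within $3\varepsilon$ of $\rho_j(b)$ wherever $f_j\ne0$. Computing pointwise on $S$ gives
$$G^*aG=E,\qquad\|G\|\le\sqrt2,\qquad\|\rho(b)G-G\Phi(b)\|\le3\sqrt2\,\varepsilon.\tag{5}$$

**Comparison.** Decompose each $\rho_j$ into irreducibles and collect the copies of each $\pi_k$. This gives a scalar unitary $U$ with
$$U\rho(b)U^*=\bigoplus_k\pi_k(b)\otimes1_{\sigma_k},\qquad UaU^*=\bigoplus_k1_{N_k}\otimes\alpha_k,$$
where $\sigma_k=\sum_jx_{j,k}$ and $\alpha_k=\bigoplus_ja_j^{\oplus x_{j,k}}\in M_{\sigma_k}(D)$. By (3) and (4),
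$$d_\tau(\alpha_k)<c_k(\tau)\le d_\tau\big((2h_k-1)_+\big)\qquad(\tau\in T(A)).$$
By (SC) and a rescaling, there is a row $y_k$ such that $y_k^*(2h_k-1)_+y_k$ is a contraction within $\varepsilon$ of $\alpha_k$.

Put $z_k=g(h_k)y_k$, where $g(r)=((2r-1)_+/r)^{1/2}$ and $g(0)=0$. Then $z_k^*h_kz_k=y_k^*(2h_k-1)_+y_k$. Since $g$ vanishes on $[0,\frac12]$, we also have $z_k^*z_k\le2z_k^*h_kz_k\le2$. Thus $Z=\big(\bigoplus_k1_{N_k}\otimes z_k\big)U$ satisfies
$$\|Z^*hZ-a\|\le\varepsilon,\qquad\|Z\|\le\sqrt2,\qquad\pi(b)Z=Z\rho(b).\tag{6}$$

**The embedding.** Set $W=vZG\in M_{1,N}(D)$, so that $W=WE$. By (2), (5) and (6),
$$\|W^*W-E\|\le\|ZG\|^2\,\|v^*v-h\|+\|G\|^2\,\|Z^*hZ-a\|\le6\varepsilon.$$
For $b\in\mathcal F$ we have
$$bW-W\Phi(b)=\big(bv-v\pi(b)\big)ZG+vZ\big(\rho(b)G-G\Phi(b)\big),$$
which has norm at most $2\varepsilon+6\varepsilon=8\varepsilon$.

Since $6\varepsilon<1$, we can put $V=W(W^*W)^{-1/2}$, taking the inverse in $EM_N(D)E$. Then $V^*V=E$ and $\|V-W\|\le6\varepsilon$. Hence
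$$\|bV-V\Phi(b)\|\le20\varepsilon\qquad(b\in\mathcal F).$$
The algebra $C=V\,C(S,M_N)\,V^*\subset D$ is isomorphic to $C(S,M_N)$. Its unit $p=VV^*$ has trace $\tau(E)=N/M$. Finally, $b'=V\Phi(b)V^*\in C$ is self-adjoint, and $bp-b'=(bV-V\Phi(b))V^*$. ∎

### 3.4. Conclusion

Let $\tau_1,\dots,\tau_n$ be the extreme traces. By inner regularity, choose nonempty compact sets $K_k\subset Y_k$ with $\mu_{\tau_i}(K_k)\ge(1-\varepsilon/2)w_k(\tau_i)$ for all $i$ and $k$. Lemma 3 gives a frame with $c(\tau_i)>(1-\varepsilon)w(\tau_i)$. In coordinates where $w_k(\tau_i)=0$, this uses $c_k>0$.

For small $\beta>0$, the vectors $u_i=(1-\varepsilon)w(\tau_i)+\beta\mathbf 1$ satisfy $0<u_i<c(\tau_i)$ and $\dim u_i>1-\varepsilon$. Their differences lie in $L$ by Lemma 1. Lemma 2 now gives a path $x_0,\dots,x_J$, of dimension $N$ say, with
$$x_{j_i}/M<c(\tau_i)\quad(i=1,\dots,n),\qquad N/M>1-\varepsilon.$$

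The GNS representations of distinct extreme traces are disjoint. So in their direct sum, the weak closure of $A$ contains the operator $j_1 1\oplus\dots\oplus j_n1$. Given $\gamma>0$, Kaplansky's density theorem yields $s\in A$ with
$$0\le s\le J,\qquad\tau_i\big((s-j_i)^2\big)<\gamma\quad(i=1,\dots,n).$$
By Chebyshev's inequality, $\nu_j(\tau_i)\le16\gamma$ for $j\ne j_i$. Therefore, for small $\gamma$,
$$\frac1M\sum_j\nu_j(\tau_i)x_j\le\frac{x_{j_i}}M+\frac{16\gamma}M\sum_jx_j<c(\tau_i).$$
Both sides of (3) are affine in $\tau$, so (3) holds on all of $T(A)$. Lemma 4 gives (∗), and Theorem A is proved. ∎

## 4. Proof of Theorem B

Here $T(A)\neq\emptyset$: extend traces of the approximating subalgebras to states on $A$ and take a weak\* cluster point. We keep the notation above. Lifting of projections was used only in Lemma 1, and finiteness of the set of extreme traces only in Section 3.4. We replace these two steps using two published results, versions of which play similar roles in [EN].

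**Stable uniqueness** [DE, Theorem 4.5]. *Let $B$ be separable, unital and nuclear, and let $\varphi,\varphi',\iota$ be unital \*-homomorphisms from $B$ into a unital C\*-algebra. Suppose that $\varphi$ and $\varphi'$ have the same $KK$-class, and that $\iota(b)$ is full for every $b\ne0$. Given a finite $\mathcal F\subset B$ and $\varepsilon>0$, there are $r\in\mathbb N$ and a unitary $u$ such that*
$$\|u(\varphi\oplus\iota^{\oplus r})(b)u^*-(\varphi'\oplus\iota^{\oplus r})(b)\|<\varepsilon\qquad(b\in\mathcal F).$$

**Affine partitions of unity** ([LL, Theorem 5.2]; see [EN, Lemma 2.8]). *Let $T$ be a metrizable Choquet simplex. Every continuous affine map $c:T\to\mathbb R^m$ is a uniform limit of maps $\sum_{i=1}^ng_i\,c(\tau_i)$, where $\tau_i\in T$ and the $g_i\ge0$ are continuous affine functions with sum $1$.*

By a small perturbation, the $g_i$ may be taken strictly positive.

### 4.1. Lemma 1 without lifting

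Let $\lambda\in L^\perp\cap\mathbb Z^m$. It suffices to find $\xi\in K_0(B)\otimes\mathbb Q$ with $\rho_*(\xi)=\lambda\cdot t(\rho)$ for all representations $\rho$. Then (R2) gives $\lambda\cdot w(\tau)=\tau_*(\xi)$, which is independent of $\tau$.

Suppose there is no such $\xi$. Enumerate $K_0(B)$ as $\xi_1=[1],\xi_2,\dots$, and regard $\lambda\cdot t$ and the $\xi_i$ as functionals on the rational vector space with basis $Y$. For each $j$, the functional $\lambda\cdot t$ is not in the span of $\xi_1,\dots,\xi_j$, so it does not vanish on their common kernel. Clearing denominators gives representations $\rho_j,\rho_j'$ that agree on $\xi_1,\dots,\xi_j$ and satisfy
$$\lambda\cdot t(\rho_j)\ne\lambda\cdot t(\rho_j').\tag{7}$$
In particular, they have the same dimension.

Also choose representations $\theta_j$ whose normalised traces converge to a faithful trace on $B$. For example, approximate $\sum_i2^{-i}\operatorname{tr}\circ\,\mathrm{ev}_{z_i}$, where $(z_i)$ is dense in $X$.

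View all these representations as unital maps into $\bigcup_qM_{q!}\subset Q$. The three sequences induce unital homomorphisms $\varphi,\varphi',\iota$ from $B$ into the norm ultrapower $Q_\omega$. We check the hypotheses of stable uniqueness.

* Let $b\ne0$. There is $\gamma>0$ such that, for large $j$, the element $\theta_j(b^*b)$ dominates $\gamma$ times a projection of normalised trace at least $\gamma$. Hence $\iota(b)$ is full.
* The maps $\varphi$ and $\varphi'$ agree on $K_0(B)$, since the images of any projection under $\rho_j$ and $\rho_j'$ are eventually equivalent. The group $K_0(Q_\omega)$ is divisible and $K_1(Q_\omega)=0$. The UCT for the type I algebra $B$ [RS] therefore gives $KK(B,Q_\omega)\cong\operatorname{Hom}(K_0(B),K_0(Q_\omega))$. So $\varphi$ and $\varphi'$ have the same $KK$-class.

Apply stable uniqueness and represent $u$ by a sequence of unitaries. Choose an index $j$ at which the strict estimates hold, and approximate the $j$th unitary by one in some $M_{r+1}(M_{q!})$. We find that $\rho_j^{\oplus k}\oplus\theta_j^{\oplus k'}$ and $\rho_j'^{\,\oplus k}\oplus\theta_j^{\oplus k'}$ are $\varepsilon$-close for some $k\ge1$ and $k'\ge 0$. By (1), $k(t(\rho_j)-t(\rho_j'))\in H$. This contradicts (7), so Lemma 1 holds without lifting.

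### 4.2. Arbitrary trace simplices

Since $Q\otimes Q\cong Q$, we may apply Lemma 4 with $D$ in place of $A$. Thus the frame and the element $s$ may be taken over $D$.

**The frame.** We use a convexity argument in the spirit of [HKW]. Apply Lemma 3 to increasing compact exhaustions of the $Y_k$, with $\|v^*v-h\|\to0$. This gives frames $(v^{(i)},h^{(i)})$ whose capacities satisfy
$$\liminf_ic^{(i)}(\tau)\ge w(\tau),\qquad\dim c^{(i)}(\tau)\le\tau(h^{(i)})\le1+o(1).$$
The last estimate uses $\tau(v^*v)=\tau(vv^*)\le1$. Since $\dim w(\tau)=1$, it follows that $c^{(i)}\to w$ pointwise.

Every rational convex combination of the $c^{(i)}$ is the capacity of a frame over $D$. Indeed, take $\sum_iv^{(i)}\otimes q_i$ and $\sum_ih^{(i)}\otimes q_i$, for orthogonal projections $q_i\in Q$ with the given traces.

Let $P$ be the orthogonal projection of $\mathbb R^m$ onto $L^\perp$. By Lemma 1, $Pw$ is constant. By dominated convergence, $Pc^{(i)}\to Pw$ weakly in $C(T(A),\mathbb R^m)$. Choose $\delta>0$ with $\varepsilon c^{(1)}>3\delta\mathbf 1$ on $T(A)$. Mazur's theorem gives a rational convex combination $c'$ of the $c^{(i)}$ with $\|P(c'-w)\|<\delta$ everywhere. Put
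$$c=(1-\varepsilon)c'+\varepsilon c^{(1)},\qquad u=(1-\varepsilon)\big(c'-P(c'-w)\big)+\delta\mathbf 1.$$
Then $c$ is the capacity of a frame, $Pu$ is constant, and
$$0<u<c-\delta\mathbf 1,\qquad\dim u>1-\varepsilon.$$

**The path.** Choose traces $\tau_1,\dots,\tau_n$ and a strictly positive affine partition of unity $g_1,\dots,g_n$ with $\sum_ig_ic(\tau_i)<c+\delta\mathbf 1$. Apply Lemma 2 to the vectors $u(\tau_i)$. It gives a path of dimension $N$ with
$$\frac1M\sum_ig_i(\tau)x_{j_i}<c(\tau)\quad(\tau\in T(A)),\qquad N/M>1-\varepsilon.\tag{8}$$

**The element $s$.** The functions $\tau\mapsto\tau(a)$, $a\in A_+$, are dense in the positive continuous affine functions on $T(A)$. This follows from Hahn–Banach: a bounded functional that is nonnegative on them induces a positive trace on $A$, so it is a nonnegative multiple of a point evaluation. Given $\gamma>0$, we may therefore choose $a_i\in A_+$ with
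$$g_i(\tau)-\gamma<\tau(a_i)<g_i(\tau)\qquad(\tau\in T(A)).$$

Take a projection $e_0\in Q$ of trace $1/k<\gamma$. With $\chi(r)=\min(r_+,1)$, form the finite direct sum
$$b_i=\bigoplus_{l\ge1}\chi(ka_i-l)\otimes e_0.$$
For $r\ge0$, the sum $\sum_{l\ge1}\chi(kr-l)$ equals $(kr-1)_+$ and has at most $kr$ nonzero terms. Hence $\tau(b_i)>g_i(\tau)-2\gamma$ and $d_\tau(b_i)<g_i(\tau)$.

Now $d_\tau(\bigoplus_ib_i)<1$. By (SC) and the usual cut-down, there is a block row $z=(z_1,\dots,z_n)$ with $z^*z=\bigoplus_i(b_i-\gamma)_+$. The elements $y_i=z_iz_i^*\in D$ are pairwise orthogonal positive contractions, with
$$d_\tau(y_i)\le g_i(\tau),\qquad\tau\Big(1-\sum_iy_i\Big)\le3n\gamma.$$

Put $s=\sum_ij_iy_i$, so that $0\le s\le J$, and put $\kappa=1/(4J+4)$. At a point of the joint spectrum of the $y_i$ where $1-\sum_iy_i<\kappa$, exactly one $y_i$ is nonzero, and there $|s-j_i|<\frac14$. The remaining points have $\tau$-measure at most $3n\gamma/\kappa$. Thus
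$$\sum_j\nu_j(\tau)x_j\le\sum_ig_i(\tau)x_{j_i}+\frac{3n\gamma}{\kappa}\sum_jx_j.$$
By (8) and compactness of $T(A)$, condition (3) holds for small $\gamma$. Lemma 4 gives (∗), and Theorem B is proved. ∎
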